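\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\Pd}{\mathcal{P}_d}
\newcommand{\Mol}{\mathscr{M}_d}

\title[Core entropy zero and the main molecule]{Core entropy zero and the main molecule:\\ a proof with one free critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luo and Park characterized the post-critically finite polynomials of core entropy zero in three ways: by the main molecule, by simplicial tunings, and by the countability of the Julia set in the Hubbard tree. We give a simpler proof of their theorem. Its hardest part, the construction of a chain of adjacent relative hyperbolic components ending at $z^d$, is carried out on algebraic curves with one free critical point. It needs one explicit family of Blaschke products, the $\lambda$-lemma and the open mapping theorem, and no theory of degenerations or of parabolic perturbations.
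\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
All polynomials of degree $d$ have topological entropy $\log d$, so this invariant cannot tell them apart. A post-critically finite (PCF) polynomial $f$ also acts on a finite tree, its Hubbard tree $\T_f$. Following Thurston, the entropy of this action is called the \emph{core entropy},
\[
h(f):=h_{top}(f|_{\T_f}).
\]
Luo and Park \cite{LP} located the zeros of $h$ in parameter space, in every degree. The purpose of this paper is to reprove their theorem by classical means.

\subsection{Four descriptions of core entropy zero}
Write $\Pd$ for the space of monic centered polynomials of degree $d\ge2$. The \emph{relative hyperbolic component} $\Hy_f$ of a PCF map $f\in\Pd$ is its class under quasiconformal conjugacy on the Julia set (\S\ref{sec:comp}). Two such classes are \emph{adjacent} if their boundaries in $\Pd$ meet. Distinct classes are disjoint, so for them this just says that the closures meet. Let $\mathfrak S$ be the set of classes joined to $\Hy_{z^d}$ by a finite chain of adjacencies. The \emph{main molecule} is
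\[
\Mol:=\overline{\bigcup_{\Hy\in\mathfrak S}\Hy}.
\]
Simplicial tuning is recalled in \S\ref{sec:tuning}.

\begin{theorem}[{\cite[Theorem 1.1]{LP}}]\label{thm:main}
For a PCF polynomial $f\in\Pd$ with Julia set $\J_f$, these conditions are equivalent.
\begin{enumerate}
\item $h(f)=0$.
\item $f\in\Mol$.
\item Finitely many simplicial tunings lead from $z^d$ to $f$.
\item $\J_f\cap\T_f$ is countable.
\end{enumerate}
\end{theorem}

As in \cite{LP}, the proof produces a finite chain, which gives slightly more.

\begin{cor}\label{cor:main}
If $f\in\Mol$ is PCF, then $\Hy_f\in\mathfrak S$.
\end{cor}

\begin{rmk}
Two comments on the scope of the paper.
\begin{itemize}
\item No result of \cite{LP} is used. A realization theorem for PCF polynomials enters only in connection with (3), where one is already needed to define tuning.
\item Our chains need not be shortest, and we do not reprove the comparison of complexities in \cite[Theorem 1.3]{LP}.
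\end{itemize}
\end{rmk}

\subsection{Techniques and strategy}
We compare each condition with (1). The equivalence with (4) is read off the transition graph of $\T_f$ (\S\ref{sec:graph}). The same section shows that if $h(f)=0$ and $f\ne z^d$, then either a critical point lies on the boundary of a bounded Fatou component, or two periodic components touch. The equivalence with (3) is proved by separating the rays at all points where components touch (\S\ref{sec:tuning}).

The main simplification is in (1)$\Rightarrow$(2) (\S\ref{sec:adj}). We do not try to realize a prescribed tuning by a bifurcation. We only look for \emph{some} neighbor of $\Hy_f$ with fewer attracting periodic points, or with as many and fewer critical points in the Julia set. To find it we free one critical point and keep the other critical relations. Three things then become easy.
\begin{itemize}
\item At most one cycle has to be pinched, and the convergence of the pinching follows from a one-line estimate.
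\item The free critical point can be moved into an attracting basin. Either a parabolic point is made attracting, or one argues that the boundary of an existing basin would otherwise move holomorphically.
\item The perturbed maps need not be identified or joined by a path. They lie in finitely many relative hyperbolic components, and the pigeonhole principle selects one.
\end{itemize}

Finally, positive entropy is forced by the landing pattern of the rays at eight periodic points. The stability of this pattern gives (2)$\Rightarrow$(1) (\S\ref{sec:zero}).

\subsection{Notes on earlier work}
In \cite{LP}, the route from (1) to (2) passes through (3), and rests on Luo's theory of quasi post-critically finite degenerations \cite{L21a,L21b}. Gao and Zeng \cite{GZ} have since described the geometrically finite maps in every molecule; for the main molecule their criterion amounts to (4). They obtain much more than we do, including the density of hyperbolic maps in $\Mol$. Their tools are the hyperbolic-parabolic deformation theory of Cui and Tan \cite{CT} and a new perturbation theorem that moves a critical point from the Julia set into the Fatou set. The two moves of \S\ref{sec:adj} are of the same two kinds. Our contribution is to make them without either theory.

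Several ideas are borrowed. The transition graph, the use of horseshoes together with stable rays, the simplicial quotient, and induction on the number of periodic components all come from \cite{LP}; \S\S\ref{sec:graph}, \ref{sec:tuning} and \ref{sec:zero} are condensed forms of arguments found there. We treat tuning through laminations, as Inou and Kiwi do \cite{IK}. Surgery with Blaschke products is standard \cite{McM88,Mil12}. The shrinking argument in Lemma \ref{lem:pinch} imitates the usual proof that periodic rays land \cite[\S18]{Mil06}. Holomorphic motions of a basin that avoids the free critical point are familiar from one-parameter slices; see for instance \cite{Roe,Wang}.

\section{Transition graphs and cut points}\label{sec:graph}
From now on, \emph{component} means bounded Fatou component, and $\Sc=\mathbb R/\mathbb Z$. Let $f\in\Pd$ be PCF. A \emph{cut point} is a point of $\J_f$ at which at least two external rays land. An \emph{$m$-horseshoe} consists of $m$ disjoint closed arcs in the interior of an edge $E$ of $\T_f$, each mapped homeomorphically onto $E$ by one iterate $f^N$. This section proves two statements. The first contains (1)$\Leftrightarrow$(4).

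\begin{theorem}\label{thm:dich}
If $h(f)=0$, then $\J_f\cap\T_f$ and the set of cut points are countable, every cut point is preperiodic, and only finitely many are periodic. If $h(f)>0$, then both sets are uncountable and $f$ has an $m$-horseshoe for every $m$.
\end{theorem}

\begin{prop}\label{prop:touch}
If $h(f)=0$ and $f\neq z^d$, then at least one of the following holds.
\begin{enumerate}[label=\rm(\Alph*)]
\item Some critical point lies on the boundary of a component.
\item There are periodic components $U\ne V$ and a point $\alpha\in\partial U\cap\partial V$ with these properties. The period $q$ of $\alpha$ divides the period $p$ of $V$; the predecessor of $V$ in its cycle contains a critical point; and either $q<p$ or $U$ is not in the cycle of $V$.
\end{enumerate}
\end{prop}

\subsection{Standard facts}\label{ss:facts}
We use the following from \cite{DH,Poi10,Mil06}.
\begin{enumerate}[label=(H\arabic*)]
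\item The filled Julia set $\K_f$ is connected and locally connected, and all cycles in $\J_f$ are repelling. Each component is an eventually periodic Jordan domain. It has exactly one point with finite orbit, its \emph{center}. Internal rays join the center to the boundary, and $f$ maps them homeomorphically onto internal rays. Any $x,y\in\K_f$ are joined by a unique \emph{regulated} arc $[x,y]$, that is, an arc which runs along internal rays inside components.
\item The landing map $\gamma_f:\Sc\to\J_f$ of external rays is continuous, surjective and finite-to-one. The rays at $y\in\J_f$ divide the plane into \emph{sectors}, each containing one connected piece of $\K_f\setminus\{y\}$. Two points of $\K_f\setminus\{y\}$ lie in different sectors exactly when the regulated arc between them contains $y$. Near $y$, the map $f$ sends the sectors at $y$ onto those at $f(y)$, in cyclic order and $\deg_yf$-to-one.
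\end{enumerate}
The tree $\T_f$ is the regulated hull of the critical orbits. Its \emph{vertices} are the points of these orbits and the branch points. The map $f$ sends vertices to vertices, and each edge injectively onto a union of edges.
\begin{enumerate}[label=(H\arabic*),resume]
\item Every cut point is eventually mapped into $\T_f$.
\item If $x,y\in\J_f\cap\T_f$, and $f^n(x),f^n(y)$ lie in the interior of a common edge for each $n\ge0$, then $x=y$.
\end{enumerate}
The last two facts hold because $f$ multiplies by $d$ the angular width of a region that is cut out by rays and contains no critical point. This cannot go on forever. For (H3) apply it to a sector missing $\T_f$, and for (H4) to the strip between $x$ and $y$.

\subsection{The dichotomy}
\begin{proof}[Proof of Theorem \ref{thm:dich}]
The tree is a point only for $f=z^d$, where there is nothing to prove. Otherwise draw an arrow $E\to E'$ between edges when $f(E)\supseteq E'$, and let $A$ be the adjacency matrix. Then $h(f)$ is the logarithm of the spectral radius of $A$ \cite{MS}. The entry $(A^n)_{EE}$ counts subarcs of $E$, with disjoint interiors, that $f^n$ maps homeomorphically onto $E$.

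Suppose that $(A^n)_{EE}\le1$ for all $n$ and $E$. The traces of the $A^n$ are bounded, so $h(f)=0$. Each $E$ has at most one first-return loop. Hence every infinite path is eventually periodic, and finitely many are periodic. A point of $\J_f\cap\T_f$ either hits a vertex or, by (H4), is determined by the path it follows. So all these points are preperiodic, hence countable in number, and finitely many are periodic. By (H3) the same is true of the cut points.

Suppose instead that $(A^n)_{EE}\ge2$ for some $n$ and $E$. Then $(A^{nl})_{EE}\ge2^l$, so $h(f)>0$. Keeping every second one of the corresponding subarcs gives $m$-horseshoes for all $m$. Uncountably many points remain in a $2$-horseshoe under all iterates of $f^N$. They lie in $\J_f$, since Fatou orbits converge to cycles of vertices, and they are cut points by (H2).
\end{proof}

\subsection{Touching components}
\begin{proof}[Proof of Proposition \ref{prop:touch}]
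Assume that (A) fails. Then no point of a critical orbit lies on the boundary of a component, as one sees by pulling back an internal ray. The compact set $\J_f\cap\T_f$ is nonempty and countable, so it has an isolated point $y$. Every branch of $\T_f$ at $y$ starts with an internal ray. Thus $y$ is not on a critical orbit, and so it is not an endpoint of $\T_f$. Hence two internal rays land at $y$. The orbit of $y$ contains no critical point, so their images stay distinct. They eventually belong to two distinct periodic components.

Form the bipartite incidence graph of the periodic components and the points lying on the boundary of at least two of them. By the uniqueness of regulated arcs this graph is a finite forest, and $f$ acts on it as an automorphism. It has an edge, hence a leaf, and every leaf is a component. The whole cycle of a leaf consists of leaves, so we can choose a leaf $V$ whose predecessor contains a critical point. Let $\alpha$ be the neighbor of $V$, and let $U\neq V$ be another neighbor of $\alpha$. Since $f^p$ fixes $V$, it fixes $\alpha$. If $U=f^i(V)$ with $0<i<p$, then $f^i(\alpha)$ is the only neighbor of $U$. In that case $f^i(\alpha)=\alpha$, so $q<p$.
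\end{proof}

\section{Relative hyperbolic components}\label{sec:comp}
This section collects a finiteness principle and a criterion for holomorphic motion.

For a PCF map $f$, the set $\Hy_f$ consists of the $g\in\Pd$ for which some quasiconformal homeomorphism of $\C$, respecting the external ray of angle $0$, conjugates $f|_{\J_f}$ to $g|_{\J_g}$. Such a conjugacy preserves external angles. It matches the components, together with their dynamics and degrees, and it matches the critical points in the Julia sets. In particular the integers
\begin{align*}
k(g)&=\text{number of attracting periodic points in }\C,\\
j(g)&=\text{number of critical points in }\J_g,\text{ with multiplicity,}
\end{align*}
are constant on $\Hy_f$. A polynomial is \emph{subhyperbolic} if each critical orbit is finite or converges to an attracting cycle. By McMullen's surgery \cite{McM88}, every subhyperbolic $g\in\Pd$ with connected Julia set lies in $\Hy_f$ for some PCF map $f$.

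\subsection{Finiteness}
Let $\widetilde\Pd\cong\C^{d-1}$ be the space of $g\in\Pd$ with a labeling $c_1,\dots,c_{d-1}$ of the critical points, repeated according to multiplicity. Its coordinates are the $c_i$, subject to $\sum c_i=0$, and $g(0)$. The locus where all critical orbits are bounded is compact \cite{BH}.

\begin{lem}\label{lem:finite}
\begin{enumerate}
\item An algebraic subset of $\widetilde\Pd$ on which all critical orbits are bounded is finite.
\item Fix $N$. Consider the subhyperbolic $g\in\Pd$ for which each critical point either has at most $N$ points in its orbit, or lies in a component with at most $N$ components in its orbit. These maps lie in finitely many relative hyperbolic components.
\end{enumerate}
\end{lem}
\begin{proof}
A compact algebraic subset of affine space is finite, which is (1). In (2), we have $g\in\Hy_f$ for a PCF map $f$. The critical points of $f$ in the Fatou set are centers, so all critical orbits of $f$ have at most $N$ points. This is an algebraic condition, and (1) applies.
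\end{proof}

\subsection{Moving a component}
\begin{lem}\label{lem:motion}
Let $(g_t)_{t\in\D}$ be a holomorphic family in $\Pd$. Let $u(t)$ be an attracting periodic point depending holomorphically on $t$, and let $U_t$ be its component. Suppose that the immediate basin of its cycle never contains a critical point with infinite orbit. Then there is a holomorphic motion $\iota_t:\overline{U_0}\to\overline{U_t}$, with $\iota_t(U_0)=U_t$, that conjugates the first return maps.
\end{lem}
\begin{proof}
Only a critical point with infinite orbit can obstruct the extension of an inverse Koenigs or B\"ottcher map \cite[\S8 and Theorem 9.3]{Mil06}. So the cycle is superattracting, and the inverse B\"ottcher map is a conformal isomorphism $\phi_t:\D\to U_t$. In particular $u(t)$ is the only critical point of the return map in $U_t$, so its multiplicity does not depend on $t$. We can therefore choose the $\phi_t$ with Taylor coefficients holomorphic in $t$. They are locally uniformly bounded, so $\iota_t=\phi_t\circ\phi_0^{-1}$ is a holomorphic motion of $U_0$. By the $\lambda$-lemma \cite{MSS} it extends continuously to the closure.
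\end{proof}

\section{Simplicial tuning and laminations}\label{sec:tuning}
Here we establish (1)$\Leftrightarrow$(3). Nothing in this section is used in \S\ref{sec:adj}.

\begin{theorem}\label{thm:tuning}
A PCF map $f\in\Pd$ has core entropy zero if and only if finitely many simplicial tunings lead from $z^d$ to $f$.
\end{theorem}

\subsection{Laminations and families}
A \emph{lamination} is a closed equivalence relation on $\Sc$ whose classes are finite and pairwise unlinked. A \emph{gap arc} is a connected component $(t,t')$ of the complement of a class; here $t=t'$ if the class is a point. We say that $\nu$ \emph{covers} $\nu'$ \emph{with degree} $\delta$ if $(\delta t,\delta t')$ is a gap arc of $\nu'$ whenever $(t,t')$ is one of $\nu$. Classes are then mapped onto classes. A lamination is \emph{$d$-invariant} if it covers itself with degree $d$. It has \emph{rational type} if all classes with more than one point are rational.

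For a PCF map $f$, the fibers of $\gamma_f$ form a $d$-invariant lamination $\lambda(f)$, whose gap arcs correspond to the sectors. We quote the converse from Inou and Kiwi \cite[\S5]{IK}, who build on \cite{Poi09,Kiw01}.

\begin{theorem}\label{thm:real}
Let $\lambda$ be a $d$-invariant lamination that is the smallest closed equivalence relation containing its restriction to $\mathbb Q/\mathbb Z$. If every class on which $\theta\mapsto d\theta$ is not injective is rational, then $\lambda=\lambda(f)$ for a PCF map $f\in\Pd$. In particular this holds if $\lambda$ has rational type.
\end{theorem}

Let $g$ be PCF. Write $\delta(U)$ for its degree on a component $U$, and $S_g$ for the set of components meeting a critical orbit. A \emph{family over $g$} is a map
\[
\F:S_g\times\C\to S_g\times\C,\qquad (U,z)\mapsto(g(U),F_U(z)),
\]
where $F_U$ is a monic centered polynomial of degree $\delta(U)$ (the identity if $\delta(U)=1$). A PCF family has a lamination $\lambda_U(\F)$ in each fiber, and a Hubbard forest. The facts of \S\ref{ss:facts} and Theorem \ref{thm:dich} hold for families with the same proofs. The family is \emph{simplicial} if, for some finite subdivision of the forest, each edge is mapped homeomorphically onto an edge.

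\begin{lem}\label{lem:family}
Let $(\nu_U)_{U\in S_g}$ be laminations of rational type such that $\nu_U$ covers $\nu_{g(U)}$ with degree $\delta(U)$. Then $\nu_U=\lambda_U(\F)$ for a PCF family $\F$.
\end{lem}
\begin{proof}
Let $K'$ be a full locally connected continuum with a center chosen in each interior component. Suppose that its exterior Riemann map $\Phi$ is tangent to the identity at $\infty$, and induces the lamination $\nu'$. Let $\nu$ cover $\nu'$ with degree $\delta$. We claim that there is a unique monic centered $F$ of degree $\delta$ such that $F^{-1}(K')$ is connected with lamination $\nu$, and all critical values in the interior of $K'$ are centers.

Existence is the usual construction of a topological polynomial (see \cite{Kiw04}). Collapse the convex hulls of the $\nu$-classes in $\overline\D$. By Moore's theorem the quotient of $\C$ is a plane. The map $\Phi(z^\delta)$ descends to the image of $\{|z|\geq1\}$, and coning over the remaining discs, towards the centers, extends it to a branched covering. Pull back the complex structure and normalize.

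If $\tilde F$ is a second solution, the exterior Riemann maps give a conformal map $\chi$ between the two exteriors with $\tilde F\circ\chi=F$. It extends to the boundaries because the laminations agree, and then to the interior components by lifting. The extension is a homeomorphism with $\tilde F\circ\chi=F$, so it is conformal. By the normalization it is the identity. This proves the claim.

For each cycle in $S_g$ pick a member $U$, and realize $\nu_U$ by a PCF polynomial $P$ using Theorem \ref{thm:real}. Pull $\K_P$ back step by step around the cycle, using preimages of centers as centers. By uniqueness, the composition of the polynomials so obtained is $P$. Then pull back to the non-periodic members of $S_g$. Each critical point of the resulting family is a center or has rational external angles, so the family is PCF.
\end{proof}

\subsection{Tuning}
Fix a \emph{boundary marking} of $g$, that is, parametrizations $\phi_U:\Sc\to\partial U$ of all components by internal angles, with $g(\phi_U(t))=\phi_{g(U)}(\delta(U)t)$. Let $f$ be PCF with $\lambda(g)\subseteq\lambda(f)$. There is a continuous finite-to-one map $\pi:\J_g\to\J_f$ with $\pi\circ\gamma_g=\gamma_f$. Put
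\[
\nu_U=\{(t,t'):\pi(\phi_U(t))=\pi(\phi_U(t'))\}.
\]
Let $(\theta_U^+(t),\theta_U^-(t))$ be the sector of $g$ at $\phi_U(t)$ that contains $U$. The complementary intervals $[\theta^-_U(t),\theta^+_U(t)]$ partition $\Sc$ in the cyclic order of $t$, and $d\,\theta_U^\pm(t)=\theta^\pm_{g(U)}(\delta(U)t)$.

\begin{lem}\label{lem:induced}
\begin{enumerate}
\item If $\pi(x)=\pi(x')$, then $\pi$ is constant on $[x,x']\cap\J_g$. So $x$ and $x'$ are related by finitely many identifications coming from the $\nu_U$.
\item $(t,t')$ is a gap arc of $\nu_U$ if and only if $(\theta_U^+(t),\theta_U^-(t'))$ is a gap arc of $\lambda(f)$.
\item $\nu_U$ is a lamination, and it covers $\nu_{g(U)}$ with degree $\delta(U)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A Julia point in the interior of $[x,x']$ carries two rays separating $x$ from $x'$. Since the classes of $\lambda(f)$ are unlinked, it has the same image as $x$. The fibers of $\pi$ are finite, so $[x,x']$ consists of finitely many crossings of components.

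(2) The arc $(\theta^+_U(t),\theta^-_U(t'))$ is the union of the intervals belonging to the $s\in(t,t')$. A ray in the interval of $s$ lands at a point $x$ with $\phi_U(s)\in[\phi_U(t),x]$. By (1), the arc contains an angle $\lambda(f)$-equivalent to $\theta^+_U(t)$ exactly when some $s\in(t,t')$ is $\nu_U$-equivalent to $t$.

(3) The relation $\nu_U$ is closed with finite classes. These are unlinked because $\theta_U^+$ preserves cyclic order. The covering property follows from (2) and the invariance of $\lambda(f)$.
\end{proof}

\begin{defn}\label{def:tuning}
The map $f$ is the \emph{tuning} of $g$ by a PCF family $\F$ if $\lambda(g)\subseteq\lambda(f)$ and $\nu_U=\lambda_U(\F)$ for all $U\in S_g$. The tuning is \emph{simplicial} if $\F$ is.
\end{defn}

\subsection*{Comparison with the surgery on trees}
In \cite[\S4.2]{LP} tuning is described on Hubbard trees. One removes the star $\T_g\cap U$. In its place one glues the regulated hull, in the fiber over $U$, of the forest and the landing points of the rays whose angles are the internal angles of the star.

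The two descriptions agree. Let $f$ be as in Definition \ref{def:tuning}. By Lemma \ref{lem:induced}(3), every $\pi(\partial U)$ is a copy of a fiber of the Julia set of $\F$. In it $\pi(\phi_U(t))$ is the landing point of the ray of angle $t$, and $f$ acts on these copies as $\F$ does. By Lemma \ref{lem:induced}(1), $\pi$ makes no further identifications. Thus $\K_f$ is $\K_g$ with each $\overline U$ replaced by a fiber of the filled Julia set of $\F$, attached by these angles. The regulated hull of its critical orbits is the tree just described. Conversely, such an $f$ exists for every pair $(g,\F)$, by combinatorial tuning \cite[Proposition 5.6]{IK} and Theorem \ref{thm:real}, and it is determined by its marked Hubbard tree \cite{Poi10}.

\subsection{Separating the rays at touching points}
Call a sector at $y$ \emph{internal} if it contains a component with $y$ on its boundary. Equivalently, regulated arcs from $y$ into the sector start with an internal ray. A sector is internal if and only if its image is.

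\begin{lem}\label{lem:sector}
For a PCF polynomial or family, a sector $(\theta,\theta')$ at a cut point $y$ is non-internal if and only if there are pairs $\theta_n,\theta_n'\in(\theta,\theta')$ that land together, with $\theta_n\to\theta$ and $\theta_n'\to\theta'$.
\end{lem}
\begin{proof}
Let $z\neq y$ be a Julia point in the sector. If the sector is not internal, then $[y,z]$ contains Julia points $y_n\to y$ with $y_n\ne y$. Take two rays at $y_n$ that separate $y$ from $z$. Their limit angles land at $y$ and lie on opposite sides of an angle of $z$ in $[\theta,\theta']$. So the limits are $\theta$ and $\theta'$.

If the sector is internal, with component $U$, take $z\in\partial U\setminus\{y\}$. For large $n$, a pair as in the statement would land at a point other than $y$ and $z$, and would separate them. This is impossible, since the pair misses the connected set $U\cup\{y,z\}$.
\end{proof}

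Let $r(f)$ be the number of pairs of distinct periodic angles that land together. It is finite when $h(f)=0$, by Theorem \ref{thm:dich}.

\begin{prop}\label{prop:quot}
If $h(f)=0$ and $f\ne z^d$, then $f$ is a simplicial tuning of a PCF map $g$ with $h(g)=0$ and $j(g)+r(g)<j(f)+r(f)$.
\end{prop}
\begin{proof}
\emph{The map $g$.} Let $\mu\subseteq\lambda(f)$ be the equivalence relation generated by the pairs of angles that bound non-internal sectors. At a point with no internal sector the class of $\lambda(f)$ is unchanged. At any other point it is cut into blocks of consecutive rays by the internal sectors, and each block is mapped bijectively and in order onto a block. So the classes of $\mu$ are finite and unlinked, and $\mu$ covers itself.

To see that $\mu$ is closed, let pairs in $\mu$ converge to $(\theta,\theta')$ with $\theta\ne\theta'$. The limit rays land at one point $y$. If infinitely many of the pairs land at $y$, one of them equals the limit. Otherwise a subsequence lies in one sector at $y$. This sector is then bounded by $\theta$ and $\theta'$, and it is non-internal by Lemma \ref{lem:sector}.

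By Theorem \ref{thm:dich}, $\lambda(f)$ has rational type, and hence so has $\mu$. Thus $\mu=\lambda(g)$ for a PCF map $g$. It has countably many cut points, so $h(g)=0$.

\emph{The inequality.} Clearly $r(g)\le r(f)$, and the inequality is strict in case (B) of Proposition \ref{prop:touch}, because the class of $\alpha$ is split. Blocks are mapped injectively, so $j(g)\le j(f)$, and this inequality is strict in case (A).

\emph{The family.} The laminations $\nu_U$ have rational type, since $\lambda(f)$ does and $\phi_U(t)$ is preperiodic only for rational $t$. By Lemmas \ref{lem:induced} and \ref{lem:family}, $f$ is the tuning of $g$ by a PCF family $\F$.

Let $(t,t')$ be a sector at a cut point of $\F$, in the fiber over $U$. By Lemma \ref{lem:induced}(2), $(\theta^+_U(t),\theta^-_U(t'))$ is a sector of $f$. Its two sides land at different points of $\J_g$, so it is internal by the definition of $\mu$. Pairs of $\nu_U$ converging to $(t,t')$ from inside would give, through $\theta_U^+$, pairs of $\lambda(f)$ converging to this sector from inside. By Lemma \ref{lem:sector}, used for $f$ and then for $\F$, the sector $(t,t')$ is internal.

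Critical points in the Julia set are cut points, so all sectors along their orbits are internal too. Every Julia point of the forest is a cut point or lies on a critical orbit. Hence each of them is isolated among the Julia points of the forest, and there are only finitely many. The forest is therefore a finite union of closed internal rays and single points, and $\F$ maps internal rays onto internal rays. So $\F$ is simplicial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tuning}]
If $h(f)=0$, repeated use of Proposition \ref{prop:quot} ends at $z^d$.

Conversely, let $f$ be the tuning of $g$ by a simplicial family $\F$, where $h(g)=0$. A simplicial map has entropy zero, so both $g$ and $\F$ have countably many cut points. For $U\notin S_g$ we have $\nu_U=\nu_{g(U)}$. Thus every $\nu_U$ has countably many non-trivial classes. By Lemma \ref{lem:induced}(1), each cut point of $f$ comes from a cut point of $g$ or from one of these classes. So $h(f)=0$ by Theorem \ref{thm:dich}.
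\end{proof}

\section{Adjacency from one free critical point}\label{sec:adj}
The following theorem is the heart of (1)$\Rightarrow$(2).

\begin{theorem}\label{thm:adj}
Let $f\ne z^d$ be PCF with $h(f)=0$. Then $\Hy_f$ is adjacent to some $\Hy_g$ with $(k(g),j(g))<(k(f),j(f))$ in the lexicographic order.
\end{theorem}

\subsection{Freeing a critical point}
Label the critical points of $f$; the choice of $c_1$ is made below. For each $i\ge2$ we impose one equation on $g\in\widetilde\Pd$.
\begin{itemize}
\item If $f^m(c_i)=c_1$ for some $m\ge0$, take the least such $m$ and impose $g^m(c_i)=c_1$.
\item Otherwise choose $m<m'$ with $f^m(c_i)=f^{m'}(c_i)$ and impose $g^m(c_i)=g^{m'}(c_i)$.
\end{itemize}
These $d-2$ equations define an algebraic set $X\ni f$ in $\widetilde\Pd\cong\C^{d-1}$, of dimension at least $1$ at each of its points. There is an $N$ such that, for every $g\in X$,
\begin{equation}\label{eq:star}
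\begin{gathered}
\text{each critical point hits $c_1$ within $N$ steps,}\\
\text{or has at most $N$ points in its orbit.}
\end{gathered}
\end{equation}
The immediate basin of a parabolic cycle, or of an attracting cycle with non-zero multiplier, contains a critical point with infinite orbit \cite[\S\S8,10]{Mil06}. For $g\in X$ it therefore contains $c_1$.

\begin{lem}\label{lem:capture}
Let $g_n\to g_\infty$ in $X$. Suppose that, for a fixed $\ell\geq0$, the point $g_n^\ell(c_1)$ lies in the immediate basin of an attracting cycle $O_n$ of bounded period. Then, along a subsequence,
\begin{enumerate}
\item all $g_n$ lie in a single $\Hy_g$, so that $g_\infty\in\overline{\Hy_g}$;
\item every attracting cycle of $g_n$ other than $O_n$ is the continuation of an attracting cycle of $g_\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
The first claim follows from \eqref{eq:star} and Lemma \ref{lem:finite}(2). Any other attracting cycle does not attract $c_1$. So it is superattracting, and its period is at most $N$ by \eqref{eq:star}. Limits of such cycles are superattracting cycles of $g_\infty$.
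\end{proof}

\subsection{A critical point on the boundary of a component}
\begin{proof}[Proof of Theorem \ref{thm:adj} in case {\rm(A)}]
Let $c_1$ be a critical point on the boundary of a component. Choose $\ell$ so that $v=f^\ell(c_1)$ is periodic and lies on the boundary of a periodic component $U$. Take a non-constant holomorphic disc $t\mapsto g_t\in X$ with $g_0=f$. For small $t$, let $v(t)$ and $U_t$ be the continuations of the repelling point $v$ and of $U$. The function $g_t^\ell(c_1)-v(t)$ vanishes at $0$. It does not vanish identically, since otherwise all $g_t$ would satisfy a fixed preperiodicity relation for $c_1$, contradicting Lemma \ref{lem:finite}(1).

Suppose that, for all $t$ in some disc about $0$, the point $g_t^\ell(c_1)$ is outside the immediate basin of the cycle of $U_t$. Then so is $c_1$. By \eqref{eq:star}, Lemma \ref{lem:motion} gives a motion $\iota_t$ of $\overline U$. The periodic point $\iota_t(v)$ must be $v(t)$. For $y\in U$ close to $v$, Hurwitz's theorem gives a zero of $g_t^\ell(c_1)-\iota_t(y)$. At this zero $g_t^\ell(c_1)\in U_t$, a contradiction.

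So Lemma \ref{lem:capture} applies to a sequence $g_{t_n}\to f$. It gives $f\in\overline{\Hy_g}$ with $k(g)=k(f)$. The critical points in the Fatou set of $f$ remain in attracting basins, and $c_1$ has joined them. Hence $j(g)<j(f)$.
\end{proof}

\subsection{Pinching one cycle}
Now let $U,V,\alpha,p,q$ be as in case (B). Let $V'$ be the predecessor of $V$ in its cycle, and take for $c_1$ the center of $V'$.

\begin{lem}\label{lem:pinch}
There are maps $f_n\in X\cap\Hy_f$ converging to some $f_\infty\in X$, and quasiconformal maps $\psi_n$ conjugating $f$ to $f_n$ off a compact subset of $V'$, with the following property. The point $\psi_n(\alpha)$ and the attracting periodic point in $\psi_n(V)$ converge to the same point $\beta$.
\end{lem}
\begin{proof}
Identify $\overline V$ with $\overline\D$ so that $f^p$ becomes $z^\Delta$ and $\alpha$ becomes $1$.

\emph{The model.} For $0<a<a_*=\frac{\Delta-1}{\Delta+1}$ put
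\[
B_a(z)=\frac{z^\Delta+a}{1+az^\Delta},\qquad \kappa_a=B_a'(1)=\Delta\,\frac{1-a}{1+a}>1.
\]
Since $B_a(0)>0$ and $\kappa_a>1$, there is a fixed point $x_a\in(0,1)$. It is attracting and is the only one in $\D$, so $B_a(x)\le x$ on $[x_a,1)$. Let $w(x)=\frac{1-x}{1+x}$. The hyperbolic distance between real points $x,x'$ is $|\log w(x)-\log w(x')|$. We have $w(B_a(x))=\frac{1-a}{1+a}\,w(x^\Delta)$. Also $w(x^\Delta)\le\Delta w(x)$, because $w(e^{-2s})=\tanh s$ is concave. Therefore
\begin{equation}\label{eq:disp}
d_{\D}(x,B_a(x))\le\log\kappa_a\quad\text{for }x\in[x_a,1),
\end{equation}
and the right side tends to $0$ as $a\to a_*$.

\emph{The surgery.} Two Blaschke products of the same degree with attracting fixed points in $\D$ are quasiconformally conjugate near the circle; one pulls back a diffeomorphism between fundamental annuli \cite{McM88,Mil12}. So there is a quasiconformal $H_0:\overline\D\to\overline\D$ with $H_0(z^\Delta)=B_a(H_0(z))$ near the circle. After precomposing with a rotation that commutes with $z^\Delta$, and a change on a compact set, we may assume $H_0(1)=1$ and $H_0(0)=a$. Since $a$ is the only critical value of $B_a$ in $\D$, there is a quasiconformal lift $H$ with
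\[
B_a(H(z))=H_0(z^\Delta)\ \text{ on }\overline\D,\qquad H(1)=1.
\]
By the uniqueness of lifts, $\chi=H^{-1}\circ H_0$ is the identity near the circle.

Put $F=\chi\circ f$ on $V'$ and $F=f$ elsewhere. The first return of $F$ to $V$ is $\chi(z^\Delta)=H^{-1}\circ B_a\circ H$, so it preserves the complex structure pulled back by $H$. Spread this structure to the preimages of $V$ by the first entry maps, and use the standard structure elsewhere. Each first entry map is holomorphic except possibly at its last step, so the dilatation is bounded. Let $\psi_a(z)=z+O(1/z)$ integrate the structure. Then $f_a=\psi_a\circ F\circ\psi_a^{-1}$ belongs to $\Hy_f$. A critical orbit of $F$ agrees with that of $f$ until it enters $V'$, which it does at $c_1$. Hence $f_a\in X$.

\emph{The limit.} By compactness, $f_a\to f_\infty\in X$ along a sequence $a\to a_*$. The map $\Psi_a=\psi_a\circ H^{-1}$ is conformal on $\D$ and conjugates $B_a$ to $f_a^p$. The arc $\Gamma_a=\Psi_a([x_a,1])$ joins the attracting point to $\psi_a(\alpha)$. The $\Psi_a$ take values in a fixed disc, so \eqref{eq:disp} and the Schwarz lemma give
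\[
|f_a^p(z)-z|\le C\log\kappa_a\quad\text{on }\Gamma_a,
\]
with $C$ independent of $a$. Thus the arcs $\Gamma_a$ accumulate only on the finite set of fixed points of $f_\infty^p$. Being connected, they shrink to one point $\beta$ along a subsequence.
\end{proof}

\subsection{Two touching components}
\begin{proof}[Proof of Theorem \ref{thm:adj} in case {\rm(B)}]
Take $f_n\to f_\infty$ from Lemma \ref{lem:pinch}; note that $f_\infty\in\overline{\Hy_f}$. Two distinct fixed points of $f_n^p$ converge to $\beta$, so $(f_\infty^p)'(\beta)=1$. In particular, the attracting cycle of $f_n$ through $\psi_n(V)$ is not the continuation of an attracting cycle of $f_\infty$. Hence
\begin{equation}\label{eq:count}
k(f)\ge k(f_\infty)+p.
\end{equation}

Consider the $g\in X$ for which the discriminant of $g^p(z)-z$ vanishes. For these maps $c_1$ lies in a parabolic basin, so all critical orbits are bounded. By Lemma \ref{lem:finite}(1) there are finitely many of them. As this set is cut out by one equation and contains $f_\infty$, the set $X$ is a curve near $f_\infty$. One of its finitely many branches contains infinitely many $f_n$. Parametrize this branch by a disc, $t\mapsto g_t$, so that $g_0=f_\infty$ and, along a subsequence, $f_n=g_{t_n}$ with $t_n\to0$.

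After replacing $t$ by a root of $t$, all solutions of $g_t^q(z)=z$ are holomorphic in $t$. Along a further subsequence, one of them satisfies $\alpha(t_n)=\psi_n(\alpha)$, and so $\alpha(0)=\beta$. The function $(g_t^p)'(\alpha(t))$ equals $1$ at $0$ and has modulus greater than $1$ at $t_n$. By the open mapping theorem,
\begin{equation}\label{eq:attr}
\begin{gathered}
\alpha(t)\text{ is attracting, with non-zero multiplier,}\\
\text{for some $t$ arbitrarily close to }0.
\end{gathered}
\end{equation}

\emph{Suppose that $q<p$.} For $t$ as in \eqref{eq:attr}, the immediate basin of the cycle of $\alpha(t)$ contains $c_1$. Lemma \ref{lem:capture} gives $f_\infty\in\overline{\Hy_g}$ with $k(g)\le k(f_\infty)+q$. By \eqref{eq:count}, $k(g)<k(f)$.

\emph{Suppose that $U$ is not in the cycle of $V$.} The images under $\psi_n$ of the center of $U$ are superattracting points of a fixed period. Along a subsequence they converge to a superattracting point of $f_\infty$. Let $U_t$ be the component of its continuation. For large $n$ we have $U_{t_n}=\psi_n(U)$, and so $\alpha(t_n)\in\partial U_{t_n}$.

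Assume that $c_1$ stays outside the immediate basin of the cycle of $U_t$ for all $t$ in some disc about $0$. Let $\iota_t$ be the motion of Lemma \ref{lem:motion}. The points $\iota_{t_n}^{-1}(\alpha(t_n))\in\partial U_0$ are periodic with bounded period, so infinitely many of them equal one point $y$. By the identity theorem, $\alpha(t)=\iota_t(y)\in\partial U_t$ throughout the disc. This contradicts \eqref{eq:attr}.

So $c_1$ enters this immediate basin for a sequence $t\to0$. Lemma \ref{lem:capture} gives $f_\infty\in\overline{\Hy_g}$ with $k(g)=k(f_\infty)$. Again $k(g)<k(f)$ by \eqref{eq:count}.
\end{proof}

\section{Positive core entropy stays away from $\Mol$}\label{sec:zero}
One statement handles both the adjacencies and the closure in the definition of $\Mol$.

\begin{theorem}\label{thm:stable}
Let $f$ be PCF with $h(f)>0$. Every $P\in\overline{\Hy_f}$ has a neighborhood that meets no $\Hy_g$ with $h(g)=0$.
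\end{theorem}

\subsection{A horseshoe forced by periodic rays}
The Julia set of $P$ is connected. So each periodic ray of $P$ lands at a repelling or parabolic periodic point, and only finitely many land at parabolic points \cite[\S18]{Mil06}. If a periodic ray lands at a repelling point, then for all nearby polynomials it lands at the continuation of that point \cite[Appendix B]{GM}.

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Let $Z$ be the finite set of periodic angles whose $P$-rays land at parabolic points. From a horseshoe of $f$ with $4+|Z|$ arcs, select four arcs $I_1<I_2<I_3<I_4$ that miss $\gamma_f(Z)$. For $a\in\{2,3\}$ and $b\in\{1,4\}$ choose a fixed point $x_{ab}\in I_a$ of $f^{2N}$ with $y_{ab}=f^N(x_{ab})\in I_b$. These eight points are periodic and are not vertices, so they are cut points. They satisfy:
\begin{equation}\label{eq:pattern}
\begin{gathered}
\text{the arcs }[x_{21},x_{24}]\text{ and }[x_{31},x_{34}]\text{ are disjoint,}\\
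\text{and both lie in }[y_{a1},y_{a4}]\text{ for }a=2,3.
\end{gathered}
\end{equation}
Let $\Theta$ be the set of angles of all rays landing at the eight points. It is a finite set of periodic angles disjoint from $Z$. Hence the landing relation on $\Theta$ is constant in a neighborhood $W$ of $P$. Since $W$ meets $\Hy_f$, it is the relation given by $f$.

Suppose that $\Hy_g$ meets $W$, with $g$ PCF. Then the $g$-rays with angles in $\Theta$ land at eight periodic cut points $x'_{ab},y'_{ab}$, and $g^N(x'_{ab})=y'_{ab}$. These points lie in $\T_g$ by (H3). By (H2), whether one of them lies between two others can be read from $\Theta$. So they lie on an arc in the same order as the original points, and \eqref{eq:pattern} holds for them. The image of $[x'_{a1},x'_{a4}]$ under $g^N$ is a connected subset of $\T_g$, so it contains $[y'_{a1},y'_{a4}]$. Thus $g^N$ maps each of two disjoint arcs over both, and $h(g)\ge(\log2)/N$.
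\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Theorems \ref{thm:dich} and \ref{thm:tuning} show that (1), (3) and (4) are equivalent. By Theorem \ref{thm:stable}, if $\Hy_f$ and $\Hy_g$ are adjacent, then $h(f)=0$ if and only if $h(g)=0$.

Assume (1). By the last sentence, Theorem \ref{thm:adj} can be applied repeatedly. The pair $(k,j)$ decreases at each step, so the process stops, and it can stop only at $z^d$. Hence $\Hy_f\in\mathfrak S$, and (2) holds.

Assume (2). By induction along chains, $h(g)=0$ for every $\Hy_g\in\mathfrak S$. Every neighborhood of $f$ meets one of these classes. Theorem \ref{thm:stable} with $P=f$ gives $h(f)=0$, and then $\Hy_f\in\mathfrak S$ by the previous paragraph.
\end{proof}

\begin{thebibliography}{McM88}
\bibitem[BH88]{BH} B. Branner and J. H. Hubbard, \emph{The iteration of cubic polynomials. Part I}, Acta Math. 160 (1988).
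\bibitem[CT18]{CT} G. Cui and L. Tan, \emph{Hyperbolic-parabolic deformations of rational maps}, Sci. China Math. 61 (2018); arXiv:1501.01385.
\bibitem[DH85]{DH} A. Douady and J. H. Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes I, II}, Publ. Math. Orsay (1984--85).
\bibitem[GZ26]{GZ} Y. Gao and J. Zeng, \emph{Polynomials in molecules}, arXiv:2601.18605.
\bibitem[GM93]{GM} L. Goldberg and J. Milnor, \emph{Fixed points of polynomial maps. Part II}, Ann. Sci. \'Ec. Norm. Sup\'er. 26 (1993).
\bibitem[IK12]{IK} H. Inou and J. Kiwi, \emph{Combinatorics and topology of straightening maps I: compactness and bijectivity}, Adv. Math. 231 (2012); arXiv:0809.1262.
\bibitem[Kiw01]{Kiw01} J. Kiwi, \emph{Rational laminations of complex polynomials}, Contemp. Math. 269 (2001).
\bibitem[Kiw04]{Kiw04} J. Kiwi, \emph{Real laminations and the topological dynamics of complex polynomials}, Adv. Math. 184 (2004).
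\bibitem[Luo21a]{L21a} Y. Luo, \emph{On geometrically finite degenerations I: boundaries of main hyperbolic components}, arXiv:2101.07880.
\bibitem[Luo21b]{L21b} Y. Luo, \emph{On geometrically finite degenerations II: convergence and divergence}, Trans. Amer. Math. Soc. 375 (2022).
\bibitem[LP22]{LP} Y. Luo and I. Park, \emph{Polynomials with core entropy zero}, arXiv:2205.13704.
\bibitem[MSS83]{MSS} R. Ma\~n\'e, P. Sad and D. Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ec. Norm. Sup\'er. 16 (1983).
\bibitem[McM88]{McM88} C. McMullen, \emph{Automorphisms of rational maps}, in Holomorphic Functions and Moduli I, Springer, 1988.
\bibitem[Mil06]{Mil06} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton Univ. Press, 2006.
\bibitem[Mil12]{Mil12} J. Milnor, \emph{Hyperbolic components}, with an appendix by A. Poirier, Contemp. Math. 573 (2012); arXiv:1205.2668.
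\bibitem[MS80]{MS} M. Misiurewicz and W. Szlenk, \emph{Entropy of piecewise monotone mappings}, Studia Math. 67 (1980).
\bibitem[Poi09]{Poi09} A. Poirier, \emph{Critical portraits for postcritically finite polynomials}, Fund. Math. 203 (2009).
\bibitem[Poi10]{Poi10} A. Poirier, \emph{Hubbard trees}, Fund. Math. 208 (2010).
\bibitem[Roe07]{Roe} P. Roesch, \emph{Hyperbolic components of polynomials with a fixed critical point of maximal order}, Ann. Sci. \'Ec. Norm. Sup\'er. 40 (2007); arXiv:math/0612172.
\bibitem[Wan17]{Wang} X. Wang, \emph{Hyperbolic components and cubic polynomials}, arXiv:1710.03955.
\end{thebibliography}

\end{document}
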